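\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\bg}{{\bf g}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\df}{def}
\begin{document}

\begin{center}
\large\bf The non-rigid locus of Fano complete intersections\\ of codimension two
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Consider the parameter space of $M$-dimensional Fano complete intersections of index one and type $d_1\cdot d_2$, where $d_1\leq d_2$. For $M\geq 170d_1$ we show that the locus of varieties that are not birationally superrigid has codimension exactly $\binom{M+d_1}{d_1}-2(M+1)$ if $d_1\geq 3$ and $\binom M2$ if $d_1=2$, and we describe its unique largest component. For arbitrary degrees and $M\geq 100$ we give a lower bound whose logarithm has the correct order of magnitude.

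Bibliography: 22 titles.
\end{quote}

\section*{Introduction}

{\bf 0.1. Statement of the main result.} Let $S=\bigoplus S_j=\CC[x_0,\dots,x_{M+2}]$ be the coordinate ring of $\PP=\PP^{M+2}$. Take integers $2\leq d_1\leq d_2$ with $d_1+d_2=M+2$ and put ${\cal P}=S_{d_1}\times S_{d_2}$. A pair $(f,g)\in{\cal P}$ defines
$$
X=\{f=0\},\qquad Y=\{g=0\},\qquad V=X\cap Y.
$$
Evans and Pukhlikov \cite{EP1} proved for $M\geq13$ that $V$ is birationally superrigid outside a closed subset of ${\cal P}$ of codimension at least $\frac12(M-9)(M-10)-1$. We find the exact codimension when $d_1$ is at most a fixed fraction of $M$.

Call a pair {\it good} if $V$ is a complete intersection of codimension two with terminal singularities, $\codim(\Sing V\subset V)\geq4$, and no mobile linear system on $V$ has a maximal singularity. By Grothendieck's theorem \cite{CL}, such a $V$ is a factorial Fano variety whose Picard group is generated by the hyperplane class $H=-K_V$. By the Noether--Fano inequality it is {\it birationally superrigid} \cite[Chapter 2]{P1}.

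Let ${\cal L}\subset S_{d_1}$ be the closed irreducible set of forms $l_1h_1+l_2h_2$ with $l_1,l_2$ linear. Put
$$
\gamma=\binom{M+d_1}{d_1}-2(M+1)\quad\mbox{if }d_1\geq3,\qquad \gamma=\binom M2\quad\mbox{if }d_1=2.
$$

{\bf Theorem 0.1.} {\it {\rm (i)} The set ${\cal L}\times S_{d_2}$ has codimension $\gamma$ in ${\cal P}$. For a general pair in this set, $V$ is birational to a fibration into Fano varieties over $\PP^1$, and so is not birationally rigid.

{\rm (ii)} If $M\geq170d_1$, there is a Zariski closed subset ${\cal Z}\subset{\cal P}$ of codimension greater than $\gamma$ such that every pair outside $({\cal L}\times S_{d_2})\cup{\cal Z}$ is good.

Thus for $M\geq170d_1$ the closure of the non-superrigid locus has codimension exactly $\gamma$, and ${\cal L}\times S_{d_2}$ is its only component of that codimension.}

For arbitrary degrees we prove the following estimate.

{\bf Theorem 0.2.} {\it Let $M\geq100$ and $m=\lfloor M/5\rfloor$. All pairs are good outside a Zariski closed subset of ${\cal P}$ of codimension at least}
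$$
\gamma'=\min\left\{\binom{M-3}{d_1},\binom{3m}{m}\right\}-M.
$$

This exceeds the bound of \cite{EP1} for every $d_1$, and it is exponential in $M$ when $d_1$ is proportional to $M$. Together with Theorem 0.1 (i), it shows that the logarithm of the codimension lies between two constant multiples of $d_1\log(M/d_1)$. We do not determine the exact codimension for $d_1>M/170$, and we claim no new lower bound for $M<100$.

{\bf Remark 0.1.} The constant 170 is not optimized, but some restriction on the degrees is necessary. Let $d_1=d_2=d$ and take general affine equations $f=q_{d-1}+q_d$, $g=q'_{d-1}+q'_d$, where the summands are forms of the indicated degrees. The blow up of the origin has discrepancy 1. The mobile pencil $\langle q_{d-1},q'_{d-1}\rangle\subset|(d-1)H|$ has order $d$ along the exceptional divisor, so $V$ is not superrigid. These pairs have codimension $2\binom{M+d}{d-2}<\frac12\binom{M+d}{d}$.

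\medskip
{\bf 0.2. Regular pairs.} From now on we write
$$
a=d_1,\quad b=d_2,\quad N=M+2,\quad n=M+3,\quad s_j=\dim S_j.
$$
For a vector $z\in\CC^r$ and a subfield $F\subset\CC$, the {\it defect} $\df(z/F)=r-\trdeg_FF(z)$ is the codimension of the smallest closed set defined over $F$ that contains $z$. We omit $F$ when $F=\QQ$.

The first conditions concern $f$ alone. Let $J_f$ be the ideal generated by its partial derivatives. A point of $X$ is {\it degenerate} if it is singular and the Hessian of $f$ has rank at most 3 there. Minimal log discrepancies are recalled in Subsection 1.1.

(R1.1) $\Sing X$ has codimension at least 5 in $\PP$.

(R1.2) The set of degenerate points has codimension at least 18 in $\PP$.

(R1.3) $\mld_W(\PP,J_f^4)\geq4$ for every irreducible subvariety $W$ consisting of degenerate points.

The other conditions concern forms over $\Bbbk=\overline{\mathbb F}_p$, where we keep the notation $S$ for the polynomial ring. Let $\fm$ be the ideal of the origin and $\fm_o$ the ideal of a point $o\in\Bbbk^n$. The ideal generated by the $p$-th powers of the elements of an ideal $I$ is written $I^{[p]}$.

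(R2) For $j<2p$ the dimension of $S/((f,g)+\fm^{[p]})$ in degree $j$ is at most the coefficient of $t^j$ in $(1-t^a)(1-t^b)(1-t^p)^n/(1-t)^n$.

If $f,g$ is a regular sequence, (R2) says that $S/(f,g)$ has no non-zero relation $\sum x_l^pu_l=0$ with $\deg u_l<p$.

Next let $\bg$ be either the form $g$ or the pair $(f,g)$, and let $\bg^{p-1}$ mean $g^{p-1}$ or $(fg)^{p-1}$ accordingly. Fix an integer $\delta\geq2$.

(R3)$_\delta$ For every non-zero $o\in\Bbbk^n$ at which $\bg$ vanishes there are forms $e_j$ of degree at most $\delta p$ with two properties: they span $S/((\bg)+\fm^{[p]})$ in degrees $\leq\delta p$, and the products $\bg^{p-1}e_j$ are linearly independent modulo $\fm_o^{[p]}$.

A complex pair satisfies a list of conditions {\it modulo many primes} if every finitely generated subring of $\CC$ containing its coefficients has homomorphisms to $\overline{\mathbb F}_p$, with $p$ arbitrarily large, for which the reduced pair satisfies the whole list. A pair is {\it regular}
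\begin{itemize}
\item {\it of the first type} if $M\geq170a$, $\df(f,g)\leq\gamma$, the conditions (R1.1)--(R1.3) hold, and modulo many primes $(f,g)$ satisfies (R2) and $g$ satisfies (R3)$_{a+2}$;
\item {\it of the second type} if $V$ is a terminal complete intersection of codimension two, $\codim(\Sing V\subset V)\geq4$, and modulo many primes $(f,g)$ satisfies (R2) and (R3)$_2$.
\end{itemize}

{\bf 0.3. The structure of the proof.} The argument splits into two claims.

{\bf Theorem 0.3.} {\it Regular pairs are good.}

{\bf Theorem 0.4.} {\it {\rm (i)} If $M\geq170a$, $\df(f,g)\leq\gamma$ and $f\notin{\cal L}$, the pair is regular of the first type.

{\rm (ii)} If $M\geq100$ and $\df(f,g)<\gamma'$, the pair is regular of the second type.}

Sections 1 and 2 prove Theorem 0.3. For a pair of the first type, Section 1 shows that an ideal which contains $f$ and is generated in degree $a-1$ has mild singularities on $V$. In Section 2 the Frobenius map turns a maximal singularity into an ideal of this kind whose singularities are not mild. For pairs of the second type the same construction gives a contradiction at once.

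Section 3 proves Theorem 0.4. The conditions (R2) and (R3)$_\delta$ are open, and we only have to test them on sums of powers of the variables, because every invariant closed set of small codimension contains such a sum. Theorems 0.1 and 0.2 are deduced in Subsection 3.4.

\medskip
{\bf 0.4. Historical remarks.} Eckl and Pukhlikov \cite{EcP} first estimated the codimension of the non-rigid locus, for hypersurfaces. Complete intersections were treated in \cite{EP1,EP2}; see also the survey \cite{P2}. These estimates use hypertangent divisors and are quadratic in the dimension. Using multiplier ideals, de Fernex \cite{dF}, Suzuki \cite{Su}, Zhuang \cite{Zh} and Liu and Zhuang \cite{LZ} proved superrigidity for smooth varieties and for varieties with restricted singularities. Their hypotheses require a singular locus of large codimension. For Theorem 0.1 one has to allow codimension four, as happens for $f=l_1h_1+l_2h_2+l_3^a$.

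Several ideas below come from earlier work. Doubling the mobile system is taken from \cite{dF,Zh}, and the cone construction of Subsection 1.4 is Pukhlikov's \cite[Chapter 2]{P1}. Truncating arcs at half their order of contact is used in a similar way in \cite{CKM}. The ideals of Section 2 are modelled on the Frobenius roots of \cite{BMS}, and Lemma 3.1 is an elementary case of the calculus of Han and Monsky \cite{HM}.

\section{Exclusion of maximal singularities. I.\\ Ideals of low degree and maximal subvarieties}

After recalling the facts we need (Subsection 1.1), we study ideals of low degree on $X$ (Subsection 1.2) and on $V$ (Subsection 1.3). Then we exclude maximal subvarieties of codimension two (Subsection 1.4). The affine cone over $W\subset\PP$ is denoted by $\widehat W$.

\medskip
{\bf 1.1. Minimal log discrepancies.} Let $Z$ be a normal local complete intersection, $\fb$ an ideal sheaf and $W\subset Z$ an irreducible subvariety. Write $A(E)$ for the log discrepancy of a divisor $E$ over $Z$. Then $\mld_W(Z,\fb)$ is the infimum of the integers $A(E)-\ord_E\fb$ over all $E$ with centre $W$. It is set to $-\infty$ if it is negative or if $\fb=0$. We use the following facts \cite{Am,EMY,EM}.

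(M1) For a general point $o\in W$ we have $\mld_o=\mld_W+\dim W$. If $\dim W>0$, cutting $Z$ and $W$ by a general hyperplane does not change $\mld_W$.

(M2) If $Z'=\{h=0\}$ is a normal Cartier divisor, $\fb|_{Z'}\neq0$ and $W\subsetneq Z'$, then $\mld_W(Z',\fb)=\mld_W(Z,h\fb)$.

(M3) A divisor $E$ over $\CC^n$ determines a cylinder of codimension $A(E)$ in the space of arcs. Its arcs $\alpha$ start on the centre of $E$ and satisfy $\ord_\alpha\geq\ord_E$ on polynomials. Conversely, if the arcs that start on $W$ and satisfy $\ord_\alpha\fb\geq\nu$ have codimension at most $\nu+c$, where $c\geq0$, then $\mld_{W'}(\CC^n,\fb)\leq c$ for some $W'\subset W$.

(M4) For an algebraic family of ideals $\fb_t$ on a smooth variety $Z$, the function $\mld_o(Z,\fb_t)$ is lower semicontinuous in $(t,o)$. (It is constructible by generic resolution. It can only drop under specialization by (M3), because the sets of jets involved are cones.)

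We also use a consequence of (M1) and (M4). Given an algebraic family of closed subsets $Z_t\subset Z$ and integers $w,c\geq 0$, the condition
\begin{equation}\label{closed}
\mbox{there is $W$ with } o\in W\subset Z_t,\quad \dim W=w,\quad \mld_W(Z,\fb_t)\leq c
\end{equation}
is closed in $(t,o)$. Indeed, it says that $\{x\in Z_t\mid\mld_x\leq c+w\}$ has dimension at least $w$ at $o$.

{\bf Lemma 1.1.} {\it Let $\fb$ be an ideal on $\CC^r$ generated by polynomials of degree at most $\delta$. If its non-log canonical locus has an isolated point, then $r<\delta$.}

{\bf Proof.} Extend $\fb$ to $\PP^r$ by forms of degree $\delta$, and let ${\cal J}$ be the multiplier ideal of $\fb^{1-\varepsilon}$ for a small $\varepsilon>0$. If $\delta\leq r$, Nadel vanishing gives $H^1({\cal J}(-1))=0$. So $({\cal O}/{\cal J})(-1)$ has no sections, and its support has no isolated point. Q.E.D.

\medskip
{\bf 1.2. Admissible ideals on the hypersurface $X$.} An ideal $K\subset S$ is {\it admissible} if it contains $f$ and is generated by forms of degree $a-1$. For example, $J_f$ is admissible.

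{\bf Proposition 1.1.} {\it Assume that $M\geq170a$, that $f$ satisfies {\rm (R1.1)--(R1.3)} and that $K$ is admissible. Then $(X,K)$ is Kawamata log terminal, and $\mld_W(X,K)\geq2$ whenever $\codim(W\subset X)\geq3$. In particular, $X$ is terminal.}

{\bf Proof.} Write $K=(\psi_1,\dots,\psi_r)$ and $f=\sum l_i\psi_i$ with linear forms $l_i$. Suppose that $e=\codim(W\subset\PP)\geq4$ and $\mld_W(X,K)\leq1$. By (M2) there is a divisor $E$ over $\CC^n$ with centre $\widehat W$ and
$$
A(E)\leq\ord_Ef+\lambda+1,\qquad \lambda=\ord_EK\leq\ord_Ef.
$$

{\bf Step 1: arcs tangent to $\Sing X$.} For $\mu\geq\lambda$ let $C_\mu$ be the set of arcs that start on $\widehat W$ and satisfy $\ord f\geq\mu$, $\ord K\geq\lambda$. By (M3) there is a least $\mu\geq\lambda$ with $\codim C_\mu\leq\mu+\lambda+1$. As $\codim C_\mu\geq e\geq4$, we have $\mu\geq2$.

Put $\nu=\lfloor\mu/2\rfloor$ and $O=\CC[t]/(t^\nu)$. Write an arc modulo $t^\mu$ as $\alpha+t^{\mu-\nu}\xi$, where $\alpha$ is polynomial of degree $<\mu-\nu$ and $\xi\in O^n$. The set $C_\mu$ is given by $\alpha(0)\in\widehat W$ and
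$$
f\equiv t^{\mu-\lambda}\psi_i\equiv0\pmod{t^\mu}.
$$
These equations are affine linear in $\xi$, with linear parts $df(\alpha)$ and $t^{\mu-\lambda}d\psi_i(\alpha)$ in $(O^n)^*$. Let ${\cal N}_\alpha$ be the $O$-module generated by the $t^{\mu-\lambda}d\psi_i(\alpha)$. Take a largest component of $C_\mu$ and let $\Gamma$ be the closure of the set of its truncations $\alpha$. This is an irreducible cone, and for general $\alpha\in\Gamma$
\begin{equation}\label{fibre}
\codim C_\mu=\codim\Gamma+\dim_\CC(O\,df(\alpha)+{\cal N}_\alpha).
\end{equation}

We claim that $df(\alpha)\in{\cal N}_\alpha$ for general $\alpha$. If $\mu=\lambda$, differentiate $f=\sum l_i\psi_i$ and use $\psi_i(\alpha)\equiv0\bmod t^\nu$. If $\mu>\lambda$ and the claim fails, replacing $df(\alpha)$ by $t\,df(\alpha)$ lowers the last term of (\ref{fibre}), by Nakayama's lemma. Then $\codim C_{\mu-1}<\codim C_\mu$, contrary to the choice of $\mu$.

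Therefore the closed set
$$
\Big\{(\alpha,y)\in\Gamma\times O^r\ \Big|\ df(\alpha)=\sum y_it^{\mu-\lambda}d\psi_i(\alpha)\Big\}
$$
has codimension at most $\dim{\cal N}_\alpha$ in $\Gamma\times O^r$. It is a cone, because $\deg\psi_i=\deg f-1$. So each of its components meets $\{y=0\}$, and the intersection with $\{y=0\}$ has codimension at most $\dim{\cal N}_\alpha$ in $\Gamma$. By (\ref{fibre}), the arcs that start on $\widehat W$ and satisfy $\ord J_f\geq\nu$ have codimension at most
$$
\codim C_\mu\leq2\mu+1\leq4\nu+3.
$$

{\bf Step 2: the bound $e\leq7$.} By (M3), the pair $(\CC^n,J_f^4)$ has minimal log discrepancy at most 3 along some subvariety of $\widehat W$.

At a non-degenerate singular point $J_f$ contains four local coordinates. With (R1.3), this shows that $(\PP,J_f^4)$ is log canonical. Blowing up the origin, we see that $(\CC^n,J_f^4)$ is log canonical too, and that divisors over the origin have log discrepancy at least $n-4(a-1)>3$. An equivariant log resolution now gives $W'\subset W$ with $\mld_{W'}(\PP,J_f^4)\leq3$.

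Since $\codim W'\geq4$, we have $W'\subset\Sing X$. By (R1.3) its general point is non-degenerate, so $\mld_{W'}(\PP,J_f^4)\geq\codim W'-4$. Thus $e\leq7$, and $e\leq6$ if $W\not\subset\Sing X$.

{\bf Step 3: degenerate points on $W$.} Let $x\in\widehat W$ be general. For $y\in\CC^r$ put $y'_i=l_i(x)-y_i$ and
$$
\phi_y=f-\sum y_i\psi_i=\sum(l_i-l_i(x))\psi_i+\sum y'_i\psi_i.
$$
We bound the codimension $\sigma$ of the set of $y$ for which $d\phi_y(x)=0$ and the Hessian of $\phi_y$ at $x$ has rank at most 3.

Suppose that $X$ is smooth at $x$. Then $K\subset(f)+I_W^2$ near $x$, as otherwise $\mld_W(X,K)\geq e-2\geq2$. Write $\psi_i=\rho_if+\beta_i$ with $\beta_i\in I_W^2$. It is enough to require that $\sum y'_i\rho_i(x)=0$ and that the Hessian of $\sum y'_i\beta_i$ has rank at most 1 on $\ker df(x)$. This restriction is a form in $e-1$ variables. Both conditions hold at $y'=0$, so $\sigma\leq1+\binom{e-1}2\leq11$.

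Suppose that $X$ is singular at $x$. Then $e\geq5$ by (R1.1), and the Hessian of $f$ has rank at least 4 by (R1.2). We claim that $K\subset I_W^2$ near $x$. Otherwise $K$ contains a local coordinate $\psi\in I_W$, and the Hessian of $f|_{\psi=0}$ has rank at least 2. Then $f\psi$ is log canonical on a smooth three-dimensional germ inside a slice transversal to $W$, and (M2) gives $\mld_W(X,K)\geq e-3\geq2$. This proves the claim. So $d\phi_y(x)=0$, and the Hessian of $\phi_y$ is a form in $e$ variables depending linearly on $y'$. Hence $\sigma\leq\binom{e-2}2\leq10$.

In both cases $e+\sigma\leq17$. The pairs $(x,y)\in\widehat W\times\CC^r$ satisfying our conditions on $\phi_y$ form a closed cone of codimension at most $\sigma$. Intersecting with $\{y=0\}$, we find a set of degenerate points of codimension at most 17 in $\PP$. This contradicts (R1.2), and the inequality $\mld_W(X,K)\geq2$ is proved.

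{\bf Step 4: log terminality.} A centre of codimension 2 in $X$ with $\mld\leq0$ would contain one of codimension 3 with $\mld\leq1$, by (M1). It remains to see that $K$ does not vanish on a prime divisor of $X$. By (R1.1) and \cite{CL}, such a divisor has ideal $(f,h)$. Comparing degrees gives $K\subset(h)$ with $\deg h<a$, so $f$ is reducible, contrary to (R1.1). Q.E.D. for Proposition 1.1.

\medskip
{\bf 1.3. Admissible ideals on $V$.} For the rest of this section the pair is regular of the first type. If $\partial$ is a derivation of the field $\CC$, we write $g^\partial$ for the form obtained by applying $\partial$ to the coefficients of $g$. When $\partial$ runs through the derivations over a subfield $F$, these forms fill a linear subspace of codimension $\df(g/F)$ in $S_b$.

{\bf Proposition 1.2.} {\it The variety $V$ is a complete intersection with $\codim(\Sing V\subset V)\geq4$, and $\dim\Sing Y<n/9$. If $K$ is admissible and $\codim(W\subset V)\geq3$, then $\mld_W(V,K)\geq2$. In particular, $V$ is terminal.}

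{\bf Proof.} Let $F$ be the algebraic closure of the field generated by the coefficients of $f$ and of a basis of $K_{a-1}$. Since $a\leq n/170$, we have $s_a\leq(171\,{\rm e})^{n/170}<2^{n/19}$. Hence for any point $o\in\PP$
\begin{equation}\label{defect}
\df(g/F)\leq\df(g/F(o))\leq\gamma+s_{a-1}^2+n\leq s_a^2<2^{n/9}.
\end{equation}
Let $T\subset\PP$ be the common zero set of the $g^\partial$ for all derivations over $F$. A variety of dimension $w$ imposes at least $\binom{b+w}{w}\geq2^{\min(b,w)}$ conditions on $S_b$, so $\dim T<n/9$. The set $T$ has two properties.

(a) A subvariety of $Y$ defined over $F$ lies in $T$.

(b) Let $\pi\colon Z\to\PP$ be a morphism over $F$ with $Z$ smooth. Then outside $\pi^{-1}(T)$ the pull back $\pi^*Y$ is a smooth divisor.

Property (a) is clear. For (b), apply $\partial$ to $g(\pi(z))=0$ in affine charts. This gives $g^\partial(\pi(z))+d(\pi^*g)(\partial z)=0$ with $\partial z\in T_zZ$, so $d(\pi^*g)\neq0$ at $z$ unless $\pi(z)\in T$.

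It follows that $\Sing Y\subset T$ and $\Sing V\subset T\cup(Y\cap\Sing X)$. With (a) and (R1.1), this proves the first sentence of the proposition. Now suppose that $\codim(W\subset V)\geq3$ and $\mld_W(V,K)\leq1$.

{\bf Case 1: $W\not\subset T$.} Take a log resolution $\pi\colon\widetilde X\to X$ of $(X,K)$ over $F$, with exceptional divisors $E_i$. By Proposition 1.1, $c_i=A(E_i)-\ord_{E_i}K\geq1$. By (b), over $X\setminus T$ the divisor $\widetilde V=\pi^*Y$ is smooth and transversal to all strata of $\sum E_i$. So there the crepant pull back of $(V,K)$ is $(\widetilde V,\sum(1-c_i)E_i|_{\widetilde V})$.

Its coefficients are non-positive. Hence $W$ is the image of a component of $E_i\cap\widetilde V$ with $c_i=1$. By Proposition 1.1, $\pi(E_i)$ has codimension at most 2 in $X$, so $W$ has codimension at least 2 in $\pi(E_i)$. Only finitely many prime divisors of $E_i$ have an image of codimension at least 2, and they are defined over $F$. Now (a) gives $W\subset T$, a contradiction.

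{\bf Case 2: $W\subset T$.} Let $o\in W$ be general and put $\kappa=\lceil n/8\rceil$. We show that
\begin{equation}\label{small}
\mld_o(\PP,gfK)\geq N-2a-\kappa.
\end{equation}
By (M1) and (M2) this gives the contradiction $\mld_W(V,K)\geq N-2a-\kappa-n/9\geq2$.

The ideal $fK$ is log canonical on $\PP$, by Proposition 1.1 and (M2). Choose general affine coordinates $(u,y,z)$ centred at $o$, with $2a$ variables $u$ and $\kappa$ variables $y$. The restriction $\fb$ of $fK$ to the $u$-space is log canonical outside $o$ by Bertini's theorem, and then at $o$ by Lemma 1.1.

The forms of degree $b$ violating (\ref{small}) make up a closed cone defined over $F(o)$. If it contains $g$, its codimension is less than $2^\kappa$ by (\ref{defect}). It then contains a non-zero linear combination $g'$ of the $2^\kappa$ square-free monomials in $y$. Scaling $y$ and $z$ with general positive weights degenerates $g'fK$ to $y^\beta\fb$, where $y^\beta$ is square-free. This ideal is log canonical and does not involve $z$, so its minimal log discrepancy at $o$ is at least the number of variables $z$. By (M4), $g'$ satisfies (\ref{small}), a contradiction. Q.E.D. for Proposition 1.2.

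\medskip
{\bf 1.4. Maximal subvarieties of codimension two.}

{\bf Proposition 1.3.} {\it If $D\in|kH|$ and $W\subset V$ is irreducible of codimension 2, then $\mult_WD\leq k$.}

{\bf Proof.} Let $G\in S_k$ define $D$, and let $B$ be a general two-dimensional linear section of $W$. By Proposition 1.2, $B\cap\Sing V$ is finite and $B\cap\Sing Y$ is empty. So for a general vector $q\in\CC^n$ the set
$$
B\cap\{\partial_qf=\partial_qg=0\}
$$
is finite and lies in the smooth part of $V$. In the projective threefold $\{(x:t)\mid x\in\widehat B\}$ consider the set $\Gamma$ given by
$$
\frac{f(x+tq)-f(x)}t=\frac{g(x+tq)-g(x)}t=0.
$$
Its section $\{t=0\}$ is the finite set above. Hence $\Gamma$ is a curve with no component in $\{t=0\}$.

In particular, the map $\widehat B\times\widehat V\to\CC^n$, $(x,x')\mapsto x'-x$, is dominant. Its source is irreducible, so for general $q$ the form $G(x+tq)$ is non-zero on some component of $\Gamma$. Consider a zero of $t$ on the normalization of that component. There $V$ is smooth at $x$, and $x$ moves inside $W$. By Taylor's formula, $\ord G(x+tq)\geq\mult_WD\cdot\ord t$. Sum over the zeros of $t$ and compare degrees. Q.E.D.

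\section{Exclusion of maximal singularities. II.\\ Reduction modulo $p$}

Let $(f,g)$ be a regular pair of either type. Then $V$ is factorial and terminal. We assume that it carries a maximal singularity, pass to characteristic $p$ (Subsection 2.1) and reach a contradiction for each type (Subsection 2.2).

\medskip
{\bf 2.1. A form of degree less than $2p$.} Let $\Sigma\subset|kH|$ be a mobile system and $E$ an exceptional divisor over $V$ with
$$
\ord_E\Sigma\geq k(A-1)+1,\qquad A=A(E)\geq2.
$$
Let $W$ be the centre of $E$, and let $G_1,G_2\in S_k$ define two members of $\Sigma$ without common components. The forms of order at least $A-1$ along $E$, including those that vanish on $V$, generate an $I_W$-primary ideal $\fa\subset S$.

These data and a smooth model containing $E$ are defined over a finitely generated subring of $\CC$. After localizing it, we may assume that every reduction to $\Bbbk=\overline{\mathbb F}_p$ preserves the following: the normality of $V$, the regularity of the sequence $f,g,G_1,G_2$, the prime divisor $E$, the numbers $A$ and $\ord_EG_i$, the space $\fa_{a-1}$, the truth or falsity of $f\in S_1\fa_{a-1}$ and, for the first type, the irreducibility of $g$. Choose a reduction with $p$ large that satisfies the conditions of Subsection 0.2. We keep the same notation for the reduced objects and put $R=S/(f,g)$.

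{\bf Lemma 2.1.} {\it There is a form $G\notin(f,g)+\fm^{[p]}$ with $\deg G<2p$ and $\ord_EG>2p(A-1)$.}

{\bf Proof.} Let $j$ be the largest integer with $(j+1)k<2p$. Every product $G_1^iG_2^{j-i}$ has order at least $(2p-2k)(A-1)+j$ along $E$. This exceeds $2p(A-1)$ for large $p$.

Suppose that $G_1^iG_2^{j-i}=\sum_lx_l^pu_{l,i}$ in $R$ for all $i$. By (R2) we have $G_1u_{l,i}=G_2u_{l,i+1}$, so $G_1^ju_{l,0}=G_2^ju_{l,j}$. Then $G_2^j$ divides $u_{l,0}$, which has smaller degree. Hence all $u_{l,0}$ vanish and $G_2^j=0$ in $R$, which is false. So one of the products can be taken as $G$. Q.E.D.

{\bf Lemma 2.2.} {\it We have $(fg)^{p-1}G\in\fa^{[p]}$.}

{\bf Proof.} Write $(fg)^{p-1}G=\sum\psi_\beta^px^\beta$, with all exponents $\beta_l<p$. Let $\omega$ be the Poincar\'e residue form on $\widehat V$ and $C$ the Cartier operator on rational forms of top degree. The standard formula for $C$ on a complete intersection (cf.\ \cite{Fe}) gives
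$$
\psi_\beta\,\omega=\pm C\Big(G\prod x_l^{p-1-\beta_l}\,\omega\Big).
$$
In local coordinates on a smooth model one sees that $\ord C(\eta)+1\geq(\ord\eta+1)/p$ along any prime divisor. Along the divisor over $\widehat V$ that corresponds to $E$ we have $\ord\omega+1=A$. Hence
$$
\ord_E\psi_\beta+A\geq(\ord_EG+A)/p>2A-2.
$$
Orders are integers, so $\psi_\beta\in\fa$. Q.E.D.

\medskip
{\bf 2.2. Frobenius expansions.} Put $\bg=g$, $\delta=a+2$ for the first type, and $\bg=(f,g)$, $\delta=2$ for the second. Fix a non-zero point $o\in\widehat W$ and forms $e_j$ as in (R3)$_\delta$.

{\bf Lemma 2.3.} {\it Every form $P$ of degree at most $\delta p$ has a homogeneous expansion
$$
P\equiv\sum c_j^pe_j\pmod{(\bg)}.
$$
If ${\mathfrak q}$ is a primary ideal with $(\bg)\subset{\mathfrak q}\subset\fm_o$ and $\bg^{p-1}P\in{\mathfrak q}^{[p]}$, then the $c_j$ in any such expansion lie in ${\mathfrak q}$.}

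{\bf Proof.} Existence follows from the spanning property by induction on the degree. The local ring $S_o$ at $o$ is free over its subring of $p$-th powers. By (R3)$_\delta$ and Nakayama's lemma, the elements $\bg^{p-1}e_j$ are part of a basis. As $\bg^{p-1}(\bg)\subset{\mathfrak q}^{[p]}$, we have $\sum c_j^p\,\bg^{p-1}e_j\in{\mathfrak q}^{[p]}$. Therefore $c_j\in{\mathfrak q}S_o\cap S={\mathfrak q}$. Q.E.D.

{\bf Pairs of the second type.} Apply Lemma 2.3 to $P=G$ and ${\mathfrak q}=\fa$, using Lemma 2.2. All $c_j$ lie in $\fa\subset\fm$. So $G\in(f,g)+\fm^{[p]}$, contrary to Lemma 2.1.

{\bf Pairs of the first type.} Here the expansions are unique: apply Lemma 2.3 to $P=0$ and ${\mathfrak q}=(g)$, and note that $\deg c_j\leq a+2<b$.

By Lemma 2.1 there is a linear functional $\ell\colon S\to\Bbbk$ with $\ell(G)=1$ that vanishes on $(f,g)+\fm^{[p]}$ and on all $S_i$ with $i\neq\deg G$. For a form $P\equiv\sum c_j^pe_j$ of degree at most $\delta p$ set
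$$
L(P)=\sum c_j\,\ell(e_j)^{1/p}.
$$
In this range of degrees $L$ is additive and $L(c^pP)=cL(P)$. The form $L(P)$ is zero or has degree $(\deg P-\deg G)/p$. If $\deg P=\deg G$, it equals $\ell(P)^{1/p}$. In particular, $L(G)=1$.

Expand $f^{p-1}G\equiv\sum c_j^pe_j$. By Lemmas 2.2 and 2.3, all $c_j$ lie in $\fa$. Multiply the expansion by $f$ and apply $L$, which is allowed because $\deg f^pG<\delta p$:
$$
f=L(f^pG)=\sum c_j\,L(fe_j).
$$
No $L(fe_j)$ is a non-zero constant, since $\ell$ vanishes on $(f)$. Thus $f\in S_1\fa_{a-1}$, and by our choice of the reduction the same holds over $\CC$.

So over $\CC$ the ideal $K$ generated by $\fa_{a-1}$ is admissible, and
$$
\mld_W(V,K)\leq A-(A-1)=1.
$$
By Proposition 1.2, $W$ has codimension 2 in $V$. Then $V$ is smooth at the general point of $W$, and the maximal singularity forces $\mult_W\Sigma>k$. This contradicts Proposition 1.3. Q.E.D. for Theorem 0.3.

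\section{Regularity conditions}

We treat the conditions on $f$ in Subsection 3.1. The tools for the conditions in characteristic $p$ are prepared in Subsection 3.2, and Theorem 0.4 is proved in Subsection 3.3. The main theorems follow in Subsection 3.4.

\medskip
{\bf 3.1. The conditions on the first equation.} In the next two propositions the number $n$ of variables is arbitrary, $d\geq3$ and $s_j=\binom{n+j-1}{j}$.

{\bf Proposition 3.1.} {\it Let $f$ be a form of degree $d$, singular along an irreducible $W\subset\PP^{n-1}$ of codimension at most $e$. Assume either that $W$ consists of degenerate points, or that $\codim W\leq4$ and $f$ lies in no ideal generated by two linear forms. Then}
$$
\trdeg\QQ(f)\leq s_{d-1}+\binom{e+1}2s_{d-2}+en.
$$

{\bf Proof.} Over a field $F_0$ of transcendence degree at most $en$, choose coordinates $(x_1,\dots,x_r,z)$ in which the linear span of $W$ is $\{x=0\}$. Write
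$$
f\equiv h_0(z)+\sum_{i=1}^rx_ih_i(z)\pmod{(x)^2}.
$$
Let $I\subset\CC[z]$ be the ideal of $W$ and $c\leq e-r$ its height. For general coordinates $z$, a general fibre of the projection of $\widehat W$ that forgets $z_1,\dots,z_c$ spans $\CC^c$ affinely. So no non-zero element of $I$ has degree $\leq1$ in $z_1,\dots,z_c$. Therefore
\begin{equation}\label{ideal}
\dim I_d+r\dim I_{d-1}+\dim(x)^2_d\leq\dim(x,z_1,\dots,z_c)^2_d\leq\binom{e+1}2s_{d-2}.
\end{equation}

For $\xi\in\widehat W$ we have $h_0(\xi)=0$, $dh_0(\xi)=0$ and $h_i(\xi)=0$. Applying a derivation $\partial$ to the first equality gives $h_0^\partial\in I$. So $F_1=F_0(h_0)$ has transcendence degree at most $\dim I_d$ over $F_0$.

Now take $\xi\in\widehat W$ generic over a field that contains $F_0(f)$ and defines $W$. Let $W^*\supset\widehat W$ be the closure of $\xi$ over $F_1$ in the $z$-space. Its tangent space $\Theta$ at $\xi$ consists of the vectors $\partial\xi$, for derivations $\partial$ over $F_1$. Differentiating the other two equalities shows that $\Theta$ lies in the kernel of the Hessian of $h_0$ and that
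\begin{equation}\label{der}
h_i^\partial(\xi)=-dh_i(\partial\xi),\qquad i=1,\dots,r.
\end{equation}

Suppose that $dh_1,\dots,dh_r$ have rank at least 2 on $\Theta$. Then the Hessian of $f$ at $\xi$ has a submatrix $\left(\begin{smallmatrix}*&Q\\ Q^t&0\end{smallmatrix}\right)$ with $Q$ invertible of size 2. So $\xi$ is not degenerate, and we are in the second case of the hypothesis. Also $r\geq2$ and $\dim W^*\geq\dim\widehat W+2$. As $\codim W\leq4$, it follows that $r=2$ and that $W^*$ is the whole $z$-space. But $h_0$ vanishes on $W^*$, so $f\in(x_1,x_2)$, a contradiction.

We may therefore assume that all $dh_i|_\Theta$ are multiples of $dh_1|_\Theta$. Adjoining $h_1$ to $F_1$ (if $r>0$) adds at most $s_{d-1}$ to the transcendence degree. For derivations over $F_1(h_1)$, the equality (\ref{der}) gives $h_i^\partial(\xi)=0$ for all $i$. The space of these $h_i^\partial$ is defined over $F_0(f)$, so it lies in $I$. Thus the remaining coefficients of $f$ add at most $r\dim I_{d-1}+\dim(x)^2_d$. Now apply (\ref{ideal}). Q.E.D.

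{\bf Proposition 3.2.} {\it The set ${\cal B}(n,d)$ of forms of degree $d$ in $n$ variables violating {\rm (R1.3)} is closed, and}
$$
\dim{\cal B}(n,d)\leq s_{d-1}+78s_{d-2}-n.
$$

{\bf Proof.} Closedness follows from (\ref{closed}). Call $W$ a {\it witness} for $f$ if it consists of degenerate points and $\mld_W(\PP^{n-1},J_f^4)\leq3$. Let $W$ be a witness of least codimension $e$. We claim that $e\leq4d-1$.

Suppose that $e\geq4d$. Every component of the non-log canonical locus of $J_f^4$ is a witness. So on a general linear subspace of dimension $e$ this locus is finite, and $\mld_o\leq3$ at a point $o$ of $W$. Cut by four general hyperplanes through $o$. By (M2), $o$ becomes an isolated non-log canonical point. Lemma 1.1 gives $e-4<4(d-1)$, a contradiction.

For $d=3$, Proposition 3.1 with $e=11$ now gives the required bound $s_2+77n$. For $n\leq4d$ the bound is trivial, since $s_d\leq31s_{d-2}$ and $n\leq s_{d-2}$. We proceed by induction for $d\geq4$, $n>4d$.

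Let $o=(1:0:\dots:0)$, and let ${\cal B}_o$ be the set of forms that have a witness through $o$ of codimension at most $4d-1$. It is a closed cone by (\ref{closed}), and $\dim{\cal B}(n,d)\leq\dim{\cal B}_o+4d-1$.

Consider the linear map $f\mapsto f|_{x_0=0}$ on ${\cal B}_o$. The witness has positive dimension, so by (M1) a general hyperplane section of $f$ lies in ${\cal B}(n-1,d)$. By closedness every hyperplane section does. The fibre over zero consists of forms $x_0f'$. Here $f'\in{\cal B}(n,d-1)$, because the witness is not contained in $\{x_0=0\}$. On a cone the fibre over zero has the largest dimension, so
$$
\dim{\cal B}(n,d)\leq\dim{\cal B}(n-1,d)+\dim{\cal B}(n,d-1)+4d-1.
$$
Pascal's identity and the inequality $4d\leq n$ complete the induction. Q.E.D.

{\bf Corollary 3.1.} {\it Under the hypotheses of Theorem {\rm 0.4 (i)}, the form $f$ satisfies {\rm (R1.1)--(R1.3)}.}

{\bf Proof.} If $a=2$, then $f\notin{\cal L}$ has rank at least 5, and the conditions are clear. Let $a\geq3$. Since $s_{a-1}/s_{a-2}=(n+a-2)/(a-1)\geq171$, we have
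$$
\trdeg\QQ(f)\geq s_a-\gamma=2s_{a-1}-s_{a-2}+2(M+1)>s_{a-1}+170s_{a-2}.
$$
As $n\leq s_{a-2}$, this exceeds the bound of Proposition 3.1 for $e=17$, which gives (R1.1) and (R1.2). It also exceeds the dimension of ${\cal B}(n,a)$, a set defined over $\QQ$, which gives (R1.3). Q.E.D.

\medskip
{\bf 3.2. Sums of powers.} Let $B=\Bbbk[z_1,\dots,z_r]/(z_1^p,\dots,z_r^p)$ and $\phi=\sum_{i=1}^kz_i^{b_i}$, where $k\leq r$ and $b_i<p$. Give the variables positive weights so that $\phi$ is homogeneous of weight 1. Under multiplication by $\phi$, the space $B$ splits into graded Jordan blocks of length at most $p$. Blocks of length $p$ are called {\it free}. The {\it centre} of a block is the mean of its lowest and highest weights.

{\bf Lemma 3.1.} {\it Every non-free block has centre at least $\frac12\sum_{i=1}^k(p/b_i-1)$.}

{\bf Proof.} For one variable, a block ends at some $z_i^j$ with $j\geq p-b_i$, and the claim is clear. A variable absent from $\phi$ only raises weights. So it suffices to show that in a tensor product of blocks centred at 0, all non-free blocks are centred at 0.

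Let $U_l$ be the block of length $l$ centred at 0. For $l<p$ a direct computation gives $U_2\otimes U_l=U_{l-1}\oplus U_{l+1}$. A tensor product with a free block is a sum of free blocks. Hence the claim holds for tensor powers of $U_2$. Every $U_l$ with $l\leq p$ is a summand of such a power, and the Krull--Schmidt theorem finishes the proof. Q.E.D.

The kernel of $\phi$ is spanned by the top elements of the blocks. So multiplication by the {\it Fermat form} $z_1^d+\dots+z_k^d$ is injective on $B$ in degrees less than
\begin{equation}\label{inj}
\min\{(p-1)d,\ k(p-d)/2\}.
\end{equation}

For fixed $\delta$, a {\it model} of degree $d$ is an affine polynomial
$$
\phi=\sum_{i=1}^{d'+2\delta+1}y_i^{d'}+\sum_{i=1}^kz_i^d,
$$
where either $d'=d$ and $k=0$, or $\delta<d'<d$ and $k>2\delta d/d'$.

{\bf Lemma 3.2.} {\it Suppose that on the chart $x_0=1$ the one or two forms of $\bg$ are models of their respective degrees, in disjoint sets of variables. Then for large $p$ the condition {\rm (R3)}$_\delta$ holds at $o=(1,0,\dots,0)$.}

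{\bf Proof.} Take one model $\phi$, with top degree part $\bar\phi$, in a ring $B$ as above. Let $P\in B$ be non-zero, with $\deg P\leq\delta p$ and $\phi^{p-1}P=0$. We claim that the top degree part of $P$ is divisible by $\bar\phi$.

Give the $y_i$ weight $1/d'$ and all other variables weight $1/d$. The weights occurring in $P$ are at most $\delta p/d'$. By Lemma 3.1, non-free blocks lie in weights at least
$$
\frac{d'+2\delta+1}2\Big(\frac p{d'}-1\Big)-\frac p2,
$$
which exceeds $\delta p/d'$ for large $p$. So $P$ lies in the sum of the free blocks, and $P=\phi Q$ with all weights of $Q$ at most $\delta p/d'$. If $d'=d$, this proves the claim. Otherwise $\deg Q\leq\delta pd/d'$, which is less than (\ref{inj}) for large $p$. Then $\bar\phi$ does not annihilate the top degree part of $Q$, and the claim follows.

Consequently, if $e'$ runs through a monomial basis of $B/(\bar\phi)$ in degrees $\leq\delta p$, the elements $\phi^{p-1}e'$ are linearly independent. For two models, split the affine variables into two groups, one for each model, and take the products $e'e''$ of the two bases. Independence is preserved by tensor products.

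As the $e_j$ we take these monomials multiplied by $x_0^i$, $0\leq i<p$, keeping those of total degree at most $\delta p$. They have the spanning property by Nakayama's lemma, since modulo $x_0$ the forms $\bg$ become the top degree parts of the models. The independence follows from the isomorphism $S/\fm_o^{[p]}\cong\Bbbk[x_0]/(x_0^p-1)\otimes B$, where $B$ is generated by all the $x_l/x_0$. Q.E.D.

The next lemma, valid over any algebraically closed field, places such polynomials in any invariant family of small codimension.

{\bf Lemma 3.3.} {\it Let $Z$ be an irreducible closed ${\rm GL}_r$-invariant subset of codimension $c$ in a space of tuples of forms of positive degrees in $r$ variables. Suppose that $Z$ contains a tuple that involves only $l$ variables and has a zero entry in a position of degree $d$. Let $\rho=r-l-k\geq0$ and $c<\binom{\rho+d}{d}$. Then the tuple stays in $Z$ when this entry is replaced by the Fermat form of degree $d$ in $k$ of the other variables.}

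{\bf Proof.} Consider the forms in the other $r-l$ variables that can replace the zero entry. They make up a non-empty closed ${\rm GL}_{r-l}$-invariant set, and its components have codimension at most $c$. Let $Z'$ be a component and $\Theta$ its tangent space at a smooth point.

We use Green's hyperplane restriction theorem (\cite{Gr}; see \cite[Theorem 4.2.12]{BH} for any infinite field). It implies that a space of forms of degree $d$ and codimension less than $\binom{j+d}{d}$ restricts on a general hyperplane to a space of codimension less than $\binom{j-1+d}{d}$. Applying this $\rho$ times, we see that $\Theta$ maps onto the space of forms on a general $k$-dimensional subspace. So restriction to that subspace is dominant on $Z'$. Being closed and invariant, $Z'$ contains all forms in $k$ variables. Q.E.D.

A non-empty $Z$ contains the zero tuple, so we can start there and apply the lemma repeatedly. At each step $\rho$ is the number of variables still unused.

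\medskip
{\bf 3.3. The conditions in characteristic $p$.} For pairs of the first type the form $f$ cannot be replaced by a Fermat form, and we use the following fact instead.

{\bf Lemma 3.4.} {\it Let $X_0=\{f_0=0\}\subset\PP^{a+1}$ be a terminal complex hypersurface of degree $a\geq2$. For a general reduction modulo $p$, its coordinate ring has no non-zero relation $\sum x_l^pu_l=0$ with $\deg u_l<p$.}

{\bf Proof.} Every component of the scheme of lines on $X_0$ has dimension at least $a-1$. Take a component whose lines cover $X_0$. On a log resolution, with exceptional divisors $E_i$ of discrepancy $a_i>0$, the strict transform $C$ of its general line is a free curve. It moves in a family of dimension $a-1-\sum a_i(E_i\cdot C)$. So the line misses $\Sing X_0$ and has trivial normal bundle.

Therefore the scheme of lines through a general point $x$ is finite and reduced. It is a complete intersection of type $(1,2,\dots,a)$ in $\PP^a$, so these lines span the tangent hyperplane at $x$. This property and the normality of $X_0$ persist in a general reduction.

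Restrict a relation to such a line $\{sx+ty\}$. It becomes $s^p\sum x_l^pu_l+t^p\sum y_l^pu_l=0$. As $\deg u_l<p$, both sums vanish. Thus $\sum y_l^pu_l(x)=0$ for all $y$ in the tangent hyperplane, and $u_l=h\,(\partial f_0/\partial x_l)^p$ for a homogeneous rational function $h$. It is regular on the smooth part of the cone, hence everywhere by normality. Its degree is negative, so $h=0$. Q.E.D.

{\bf Proof of Theorem 0.4.} Fix a finitely generated subring of $\CC$ containing the coefficients of $(f,g)$. For large $p$ the reductions of the pair form a constructible subset of codimension $\df(f,g)$ in ${\cal P}(\Bbbk)$. So some reduction avoids any given set of larger codimension. The condition (R2) is open and ${\rm GL}_n$-invariant. The condition (R3)$_\delta$ at $o=(1,0,\dots,0)$ is open and ${\rm GL}_N$-invariant on the space of those $\bg$ that vanish at $o$. We regard this space as the space of tuples of homogeneous components of the affine equations.

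(i) Recall that $\gamma<2^{n/19}$. Corollary 3.1 gives (R1.1)--(R1.3).

For (R3)$_\delta$ with $\delta=a+2\leq n/85$, take the model of degree $b$ with $d'=\lceil n/4\rceil$ and $k=8\delta$. It leaves at least $n/2$ variables unused, so both binomial coefficients arising in Lemma 3.3 are at least $2^{n/4}$. By Lemmas 3.2 and 3.3, the forms $g$ violating the condition at $o$ have codimension at least $2^{n/4}$. Those violating it at some point have codimension at least $2^{n/4}-n>\gamma$.

For (R2), note that $X$ is terminal by Proposition 1.1. So Lemma 3.4 applies to the restriction $f_0$ of $f$ to a general subspace of dimension $a+2$. Enlarging the ring, we may assume that its conclusion holds for every reduction. Let $Z$ be a component of the set of pairs violating (R2) that contains a reduction of $(f,g)$. Scaling $g$ and the other variables to zero gives $(f_0,0)\in Z$.

If $\codim Z\leq\gamma$, Lemma 3.3 gives $(f_0,g_0)\in Z$, where $g_0$ is a Fermat form in five other variables. For this pair the algebra in (R2) is a tensor product of three factors: one for $f_0$, one for $g_0$ and one for the unused variables. By Lemma 3.4 and (\ref{inj}), each factor has the expected Hilbert series modulo $t^{2p}$. So $(f_0,g_0)$ satisfies (R2), a contradiction. Thus $\codim Z>\gamma$, and (i) follows.

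(ii) Here $\delta=2$, $m\geq20$ and $5m+2\leq N\leq5m+6$. Put $a'=\min(a,m)$. We apply Lemma 3.3 in the following order, omitting the third step if $a\leq m$.
$$
\begin{array}{c|c|c|c}
\mbox{equation}&\mbox{degree}&\mbox{new variables}&\mbox{unused variables}\\ \hline
f&a'&a'+5&M-3-a'\\
g&m&m+5&\geq3m-8\geq2m\\
f&a>m&11&\geq3m-19\geq2m\\
g&b>2m&21&\geq3m-40\geq m
\end{array}
$$
Since $4a/m<11$ and $4b/m<21$, the result is a pair of models. The binomial coefficient at the first step is $\binom{M-3}{a'}$, and the others are at least $\binom{3m}{m}$. All of them are at least $\gamma'+M$. By Lemma 3.2, among pairs vanishing at $o$, those violating (R3)$_2$ at $o$ have codimension at least $\gamma'+M$. Vanishing at $o$ imposes two conditions and $o$ moves in $\PP^N$. So the pairs violating (R3)$_2$ have codimension at least $\gamma'$.

By (\ref{inj}), two Fermat forms in disjoint sets of five variables satisfy (R2). By Lemma 3.3, the pairs violating (R2) have codimension at least $\min\{\binom{n-5+a}{a},\binom{n-10+b}{b}\}\geq\gamma'$.

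Finally, consider over $\CC$ the condition that near $o$ the scheme $V$ is a terminal complete intersection with singular locus of codimension at least 4. It is open by (M2) and (\ref{closed}). It holds for the pair obtained in the first two steps of the table. Indeed, that pair defines the product of an affine space and two cones over smooth Fano hypersurfaces of index 5. So the pairs violating this condition at some point form a set of codimension at least $\gamma'$. This set is defined over $\QQ$, so it does not contain $(f,g)$. Q.E.D. for Theorem 0.4.

\medskip
{\bf 3.4. Proof of the main theorems.} To pass from the defect to Zariski open sets we need constructibility. It is due to Shokurov and Choi \cite[Corollary 7.8]{SC}; we include an argument for the case at hand.

{\bf Lemma 3.5.} {\it The set of good pairs is constructible.}

{\bf Proof.} The conditions on the singularities of $V$ are constructible, and we assume that they hold. We show that for some $k_0=k_0(M)$ a maximal singularity exists if and only if the following holds: there is a mobile system $\Lambda\subset|k_0H|$ that defines a birational map contracting no divisors, and $(V,\frac1{k_0}\Lambda)$ is not terminal. The latter condition is constructible, by generic resolution over the Grassmannians of such systems.

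Suppose that $\Sigma\subset|kH|$ has a maximal singularity. Let $c<1$ be the canonical threshold of $\frac1k\Sigma$. The pair $(V,\frac ck\Sigma+(1-c)|H|)$ is canonical, has trivial log canonical class, and has a crepant exceptional divisor $E$. By \cite[Corollaries 1.4.3 and 1.3.2]{BCHM}, $E$ can be extracted, and the extraction $V^+$ is a Mori dream space of Picard number 2.

The class $-K_{V^+}$ is a positive combination of two non-proportional mobile classes, so it lies in the interior of the mobile cone. Its ample model $V'$ is therefore isomorphic to $V^+$ in codimension one. It is a Fano variety, and it is canonical because it carries a crepant transform of our pair. Canonical Fano varieties of dimension $M$ are bounded \cite{Bi}, so $-k_0K_{V'}$ is very ample for some $k_0=k_0(M)$. Its transform on $V$ is the required $\Lambda$.

Conversely, let $\Lambda$ be given. On a resolution $\pi$ of its base locus, the free part $D$ of $\pi^*\Lambda$ is big. For large $j$ the base locus of $|jD-\pi^*H|$ lies in the locus contracted by $|D|$. So this system descends to a mobile subsystem of $|(jk_0-1)H|$, whose order along any exceptional divisor $E$ is at least $j\ord_E\Lambda$. A non-terminal place of $(V,\frac1{k_0}\Lambda)$ is a maximal singularity of this subsystem. Q.E.D.

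Let $Z$ be a component of the closure of the set of pairs that are not good. By Lemma 3.5, a very general point $(f,g)\in Z$ is not good, and $\df(f,g)\leq\codim Z$. Now apply Theorems 0.3 and 0.4. If $M\geq100$, they give $\codim Z\geq\gamma'$, which is Theorem 0.2. If $M\geq170a$ and $\codim Z\leq\gamma$, they give $Z\subset{\cal L}\times S_b$, which is Theorem 0.1 (ii).

It remains to check Theorem 0.1 (i). For $a=2$ the set ${\cal L}$ consists of the quadrics of rank at most 4, and has codimension $\binom M2$. For $a\geq3$, containing a given linear subspace of codimension two imposes $\binom{M+a}{a}$ conditions, and such subspaces depend on $2(M+1)$ parameters. A general member of ${\cal L}$ contains only finitely many of them, because its general surface section is smooth of degree at least 3 and so has finitely many lines. Hence $\codim{\cal L}=\gamma$.

For general $f=l_1h_1+l_2h_2$ and $g$, the general fibre of the map $l_1/l_2\colon V\dashrightarrow\PP^1$ is
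$$
\{l_1-tl_2=th_1+h_2=g=0\}.
$$
This is a smooth complete intersection of type $(a-1)\cdot b$ in $\PP^{M+1}$, hence a Fano variety. Q.E.D. for Theorem 0.1.

\begin{thebibliography}{99}
\small
\bibitem{Am} F. Ambro, On minimal log discrepancies, Math. Res. Lett. {\bf 6} (1999), 573--580.

\bibitem{Bi} C. Birkar, Singularities of linear systems and boundedness of Fano varieties, Ann. of Math. {\bf 193} (2021), 347--405.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem{BMS} M. Blickle, M. Musta\c{t}\u{a} and K. Smith, Discreteness and rationality of $F$-thresholds, Michigan Math. J. {\bf 57} (2008), 43--61.

\bibitem{BH} W. Bruns and J. Herzog, Cohen--Macaulay rings, Cambridge University Press, 1993.

\bibitem{CL} F. Call and G. Lyubeznik, A simple proof of Grothendieck's theorem on the parafactoriality of local rings, Contemp. Math. {\bf 159} (1994), 15--18.

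\bibitem{CKM} R. Cluckers, J. Koll\'ar and M. Musta\c{t}\u{a}, The log canonical threshold and rational singularities, arXiv:2202.08425.

\bibitem{dF} T. de Fernex, Birational rigidity of singular Fano hypersurfaces, arXiv:1208.6073.

\bibitem{EcP} T. Eckl and A. Pukhlikov, On the locus of non-rigid hypersurfaces, arXiv:1210.3715.

\bibitem{EM} L. Ein and M. Musta\c{t}\u{a}, Inversion of adjunction for local complete intersection varieties, Amer. J. Math. {\bf 126} (2004), 1355--1365.

\bibitem{EMY} L. Ein, M. Musta\c{t}\u{a} and T. Yasuda, Jet schemes, log discrepancies and inversion of adjunction, Invent. Math. {\bf 153} (2003), 519--535.

\bibitem{EP1} D. Evans and A. Pukhlikov, Birationally rigid complete intersections of codimension two, arXiv:1604.00512.

\bibitem{EP2} D. Evans and A. Pukhlikov, Birationally rigid complete intersections of high codimension, Izv. Math. {\bf 83} (2019), 743--769.

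\bibitem{Fe} R. Fedder, $F$-purity and rational singularity, Trans. Amer. Math. Soc. {\bf 278} (1983), 461--480.

\bibitem{Gr} M. Green, Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann, Lecture Notes in Math. {\bf 1389}, Springer, 1989, 76--86.

\bibitem{HM} C. Han and P. Monsky, Some surprising Hilbert--Kunz functions, Math. Z. {\bf 214} (1993), 119--135.

\bibitem{LZ} Y. Liu and Z. Zhuang, Birational superrigidity and K-stability of singular Fano complete intersections, arXiv:1803.08871.

\bibitem{P1} A. Pukhlikov, Birationally rigid varieties, Math. Surveys and Monographs {\bf 190}, Amer. Math. Soc., 2013.

\bibitem{P2} A. Pukhlikov, Effective results in the theory of birational rigidity, Russian Math. Surveys {\bf 77} (2022), 301--354.

\bibitem{SC} V. Shokurov and S. R. Choi, Geography of log models: theory and applications, Cent. Eur. J. Math. {\bf 9} (2011), 489--534.

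\bibitem{Su} F. Suzuki, Birational rigidity of complete intersections, arXiv:1507.00285.

\bibitem{Zh} Z. Zhuang, Birational superrigidity and K-stability of Fano complete intersections of index one (with an appendix written jointly with C. Stibitz), arXiv:1802.08389.
\end{thebibliography}

\end{document}
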